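# Higher thresholds are more predictable in the noise-driven Lorenz-84 model

Claude

*Autonomous unpublished manuscript*

## Abstract

Bódai found numerically that exceedances of higher thresholds are easier to predict in the Lorenz-84 model, and left the theory open. We prove this for the white-noise-driven model at all sufficiently high thresholds. The proof covers a class of jet–eddy systems of arbitrary dimension. The distance $D(u)$ of the optimal ROC curve from the ideal corner is eventually strictly decreasing in the threshold $u$, and

$$\ln D(u)=-\frac{a}{\sigma^2}\,\frac{1-\sqrt{1-e^{-2aT}}}{1+\sqrt{1-e^{-2aT}}}\,u^2+O(u).$$

Here $a$ is the damping rate of the jet, $\sigma$ the noise amplitude and $T$ the lead time. The result holds for every normalized homogeneous observable with the smoothness specified below, including the jet speed and the eddy amplitude, and for every fixed bin size. Along trajectories leading to extremes of the jet, the mean finite-time Lyapunov exponent nevertheless diverges with $u$. An elementary argument shows that the monotonicity can be reversed on a bounded deterministic attractor.

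## 1. Introduction

Large events are the ones for which a warning matters most, and they are widely expected to be the hardest to foresee. Whether this is so can be asked precisely with the receiver operating characteristic (ROC), which compares hit and false alarm rates.

Hallerberg and Kantz [2] found that skill improves with the threshold in first-order autoregressive processes, and treated the Gaussian case analytically. They also gave a criterion for the magnitude dependence of the ROC slope [3], which requires the joint law of event and precursor. Sterk et al. [4] measured predictability by finite-time Lyapunov exponents and found no general rule. Bódai [1] simulated the Lorenz-84 model [9] and found that higher thresholds are more predictable when the binning is suitable. He suggested that this is typical but not universal.

Later theory has concerned other settings. Bódai and Franzke [5] conjectured how the trend depends on the noise in a linear stochastic equation. Verma, Stoev and Chen [6] characterized optimal predictors for linear time series. Bobbia and Stoev [7] characterized optimal homogeneous predictors under joint regular variation, a heavy-tail assumption that fails here. Yuan and Lozano-Durán [8] derived information-theoretic limits on forecasts of extremes in chaotic systems. We know of no proof of the monotonicity, and no formula for its rate, in a noise-driven chaotic model.

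We have three objectives:

- **(i)** to prove the monotonicity at high thresholds and determine the exact rate;
- **(ii)** to prove that the Lyapunov exponent can have the opposite trend;
- **(iii)** to show that the monotonicity is not universal.

Section 2 gives the setting and four estimates. Section 3 meets the objectives, and Section 4 discusses their scope. The estimates are proved in the appendices.

## 2. Methodology

### 2.1 Prediction of threshold exceedances by precursors

Let $X_t\in\mathbb R^d$ be a stationary process, with the present at $t=0$. The observable $\varphi$ is continuous, positively homogeneous of degree one, and $C^1$ on $\{\varphi>0\}$. We normalize it by $\max_{|X|=1}\varphi=1$. For fixed times $0<t_1<\dots<t_\ell=T$, the event is

$$E_u=\{\max_j\varphi(X_{t_j})>u\}.$$

This is a sampled form of the threshold exceedance in an interval of [1].

Let $\mathcal F_t$ contain the history of the state up to time $t$ and any measurement errors. The precursor is any $\mathcal F_0$-measurable data that provide an estimate $R_{\rm obs}$ with

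$$\big|R_{\rm obs}-|X_0|\big|\le\delta$$

for a fixed $\delta\ge0$. Examples are the exact state, its whole past, and the state binned on a grid of any fixed size.

A rule is a function $\alpha\in[0,1]$ of the precursor, giving the probability of an alarm. Its false alarm rate and miss rate are $F=\mathbb E[\alpha\mid E_u^c]$ and $M=\mathbb E[1-\alpha\mid E_u]$. We define

$$D(u)=\min_\alpha\sqrt{F^2+M^2}.$$

The minimum exists by weak-* compactness. By the Neyman–Pearson lemma, $D$ is the distance used in [1] from the likelihood ROC curve to the ideal corner, with ties resolved at random. All probabilities are exact, as in model-driven prediction without model error.

### 2.2 The model climate

Write $X=(x,w)\in\mathbb R\times\mathbb R^{d-1}$, with jet speed $x$ and eddy amplitudes $w$. Let $e$ be the unit vector along $x$. We consider

$$dX=f(X)\,dt+\sigma e\,dW,\qquad f(X)=B(X)+LX+f_0.\tag{1}$$

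Here $W$ is an $(\mathcal F_t)$-Brownian motion, $\sigma>0$, and $B$ is homogeneous quadratic. We assume:

- **(A1)** $X\cdot B(X)=0$ and $e\cdot B(X)\le-c_0|w|^2$ for some $c_0>0$. Thus advection conserves energy, and eddies slow the jet.
- **(A2)** $(L+L^{\mathsf T})e=-2ae$ for some $a>0$.
- **(A3)** The stationary process is ergodic, and its law has a smooth positive density $\pi$.

With $w=y+iz$, the white-noise-driven Lorenz-84 model is

$$dx=[-|w|^2-a(x-F_0)]\,dt+\sigma\,dW,\qquad \dot w=[(1+ib)x-1]w+G.\tag{2}$$

Model M4 of [1] has $a=1/4$, $b=4$, $G=1$, $F_0=8$. Conditions (A1) and (A2) are immediate. Appendix A proves (A3), and uniqueness of the stationary law, whenever $b\ne0$ and $G\ne0$. Admissible observables include $\pm x,\pm y,\pm z$, $|w|$ and $|X|$.

### 2.3 Probability estimates

Put

$$\beta=a/\sigma^2,\quad \rho_t=e^{-at},\quad s_t=\sqrt{1-\rho_t^2},\quad \rho=\rho_T,\quad s=s_T,$$

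$$\kappa=\frac{1-s}{1+s},\qquad c=\frac{\rho u}{1+s}=\sqrt\kappa\,u.$$

The letter $C$ denotes constants that may change from line to line and never depend on $u$. For $r\ge0$ define

$$I_t(r,v)=r^2+\frac{(v-\rho_tr)_+^2}{s_t^2}.$$

This function is convex in $r$, and

$$I_t(r,v)=v^2+\frac{(r-\rho_tv)^2}{s_t^2}\qquad(r\le v/\rho_t).\tag{3}$$

Since $\rho u-c=sc$ and $u-\rho c=su$, we have $I_T(c,u)=u^2+c^2$.

**Lemma 1.** $\big|\ln\pi(X)+\beta|X|^2\big|\le C(1+|X|)$.

**Lemma 2.** Fix $t>0$. For $v\ge1$,

$$\mathbb P(|X_t|>v\mid\mathcal F_0)\le\exp\!\big[-\beta(v-\rho_t|X_0|)_+^2/s_t^2+Cv\big].\tag{4}$$

For every interval $S\subset[0,\infty)$ that meets $[0,v]$,

$$\mathbb P(|X_0|\in S,\ |X_t|>v)\le\exp\!\big[-\beta\inf_{r\in S}I_t(r,v)+Cv\big].\tag{5}$$

**Lemma 3.** There is a constant $C_0$ such that, for large $u$ and all $r\in[c/2,c]$,

$$\mathbb P(\varphi(X_T)>u,\ |X_0|\le r+C_0)\ge\exp[-\beta I_T(r,u)-Cu].$$

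The last estimate controls derivatives in the threshold. For a random variable $\psi\in[0,1]$, let $p_\psi(v)=\mathbb E[\psi;\varphi(X_T)>v]$. Write $p$ for $p_\psi$ with $\psi\equiv1$.

**Lemma 4.** Fix $\varepsilon,K_1,K_2>0$ and $T'\in[0,T)$. For all sufficiently large $u$ the following hold.

(a) $\displaystyle\limsup_{\Delta\downarrow0}\frac{p(u)-p(u+\Delta)}{\Delta}\le(2\beta+\varepsilon)\,u\,p(u)$.

(b) Suppose that $\psi$ is $\mathcal F_{T'}$-measurable, vanishes on $\{|X_0|>c+K_1\}$, and satisfies $p_\psi(u)\ge e^{-\beta(u^2+c^2)-K_2u}$. Then

$$\liminf_{\Delta\downarrow0}\frac{p_\psi(u)-p_\psi(u+\Delta)}{\Delta}\ge(2\beta/s-\varepsilon)\,u\,p_\psi(u).$$

The factor $1/s>1$ is the mechanism behind the monotonicity. As the threshold rises, missed events thin out faster than events as a whole.

## 3. Results

### 3.1 Dependence on the event magnitude

**Theorem 1.** Assume (A1)–(A3). For every observable, set of sampling times and precursor in Section 2.1:

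(a) there is $u_0$ such that $D$ is strictly decreasing on $[u_0,\infty)$;

(b) $\ln D(u)=-\kappa\beta u^2+O(u)$ and $\ln\mathbb P(E_u)=-\beta u^2+O(u)$, so that

$$D(u)=\mathbb P(E_u)^{\kappa+o(1)}.$$

In particular, this holds for (2) whenever $a,\sigma>0$ and $b,G\ne0$.

*Proof.*

**Step 1: the event rate.** Let $e_*$ maximize $\varphi$ on the unit sphere. The set $\{\varphi>u\}$ lies in $\{|X|>u\}$ and contains a ball of fixed radius about $(u+1)e_*$. Lemma 1 gives $p(u)=e^{-\beta u^2+O(u)}$.

By (5) with $S=[u,\infty)$, exceedances at two different sampling times have probability $o(p(u))$. Hence

$$\mathbb P(E_u)=(\ell+o(1))\,p(u)=e^{-\beta u^2+O(u)}.\tag{6}$$

**Step 2: an upper bound on $D$.** For fixed $K_1$, (3) and (5) give

$$\mathbb P(|X_0|\le c+K_1,\ |X_{t_j}|>u)\le\exp\!\Big[-\beta u^2-\beta\frac{(\rho_{t_j}u-c)^2}{s_{t_j}^2}+O(u)\Big].\tag{7}$$

The ratio $(\rho_{t_j}u-c)/s_{t_j}$ equals $c$ for $j=\ell$. For $j<\ell$ it exceeds $c$ by a positive multiple of $u$.

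Consider the rule $\mathbf 1\{R_{\rm obs}>c\}$. Its false alarm rate is bounded by Lemma 1, and its miss rate by (6) and (7). Both are at most $e^{-\beta c^2+Cu}$, and therefore

$$D(u)\le e^{-\beta c^2+Cu}.\tag{8}$$

**Step 3: a lower bound on the miss rate.** From now on $\alpha$ is an optimal rule at $u$, with rates $F$ and $M$. Since $c<u$,

$$\mathbb E\alpha\le F+\mathbb P(E_u)\le e^{-\beta c^2+Cu}.$$

For $r\in[c/2,c]$, Lemma 3 and (4) yield

$$
\begin{aligned}
M\,\mathbb P(E_u)&\ge\mathbb E[1-\alpha;\ \varphi(X_T)>u,\ |X_0|\le r+C_0]\\
&\ge e^{-\beta(u-\rho r)^2/s^2}\big(e^{-\beta r^2-Cu}-e^{Cu}\,\mathbb E\alpha\big).
\end{aligned}
$$

Take $r=c-C'$ with $C'$ a large constant. Because $c$ is proportional to $u$, the second term in the bracket is then at most half the first. Using (6) and $I_T(c,u)=u^2+c^2$, we obtain

$$M\ge e^{-\beta c^2-Cu}.\tag{9}$$

Since $D\ge M$, (8) and (9) prove (b).

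**Step 4: where the misses come from.** Let $K_1>2\delta$. Add alarms to $\alpha$ wherever $R_{\rm obs}>c+K_1-\delta$. This lowers $M$ by at least

$$\Delta_M=\mathbb E\big[(1-\alpha)\mathbf 1\{|X_0|>c+K_1\}\mid E_u\big]\le M.$$

It raises $F$ by at most

$$\Delta_F=2\,\mathbb P(|X_0|>c+K_1-2\delta)\le e^{-\beta c^2-2\beta c(K_1-2\delta)+Cu}$$

for large $u$, with $C$ independent of $K_1$. Optimality of $\alpha$ gives

$$M\Delta_M\le2M\Delta_M-\Delta_M^2\le2F\Delta_F+\Delta_F^2.$$

By (8) and (9), we can fix $K_1$ so large that $\Delta_M/M\to0$.

Now put $m(v)=\mathbb E[1-\alpha;E_v]$ and

$$\psi=(1-\alpha)\,\mathbf 1\{|X_0|\le c+K_1,\ \varphi(X_{t_j})\le u\text{ for all }j<\ell\}.$$

By (7) and (9), exceedances at the earlier sampling times with $|X_0|\le c+K_1$ contribute $o(m(u))$ to $m(u)$. Together with $\Delta_M/M\to0$, this gives

$$p_\psi(u)=(1-o(1))\,m(u)\ge e^{-\beta(u^2+c^2)-Cu}.\tag{10}$$

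So Lemma 4(b) applies, with $T'=t_{\ell-1}$, or $T'=0$ if $\ell=1$.

**Step 5: monotonicity.** Keep $\alpha$ and $\psi$ fixed, and raise the threshold to $u+\Delta$. Then

$$m(u)-m(u+\Delta)\ge p_\psi(u)-p_\psi(u+\Delta),$$

$$\mathbb P(E_u)-\mathbb P(E_{u+\Delta})\le\ell\,[p(u)-p(u+\Delta)].$$

Let $\partial^+$ denote the upper right derivative in the threshold. The miss rate at threshold $v$ is $m(v)/\mathbb P(E_v)$. Lemma 4 with small $\varepsilon$, together with (6) and (10), gives

$$\partial^+\ln M\le-\beta(1/s-1)\,u$$

for large $u$.

The false alarm rate increases by at most $[\mathbb P(E_u)-\mathbb P(E_{u+\Delta})]/\mathbb P(E_u^c)$. Hence $\partial^+F\le e^{-\beta u^2+Cu}$. The optimal rule at $u+\Delta$ does at least as well as $\alpha$, so (8) and (9) imply

$$\partial^+D^2\le e^{-\beta(c^2+u^2)+Cu}-2\beta(1/s-1)\,u\,e^{-2\beta c^2-Cu}.$$

Since $c^2=\kappa u^2$ with $\kappa<1$, this is negative for all large $u$.

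Finally, $D$ is continuous, because $\mathbb P(\cdot\mid E_u)$ and $\mathbb P(\cdot\mid E_u^c)$ are continuous in total variation. A continuous function whose upper right derivative is everywhere negative is strictly decreasing. ∎

Part (b) also holds if only nonrandomized likelihood thresholds are allowed, as in the ROC staircase of [1]. One such rule minimizes $F+M$, so the staircase distance lies between $D$ and $\sqrt2D$.

### 3.2 Comparison with the finite-time Lyapunov exponent

Let $\lambda^{(T)}=T^{-1}\ln\|\partial X_T/\partial X_0\|$, with the noise path held fixed.

**Theorem 2.** For model (2) with $b,G\ne0$,

$$\liminf_{u\to\infty}\frac1u\,\mathbb E[\lambda^{(T)}\mid x_T>u]\ge\frac{2(1-e^{-aT})}{3aT}.$$

*Proof.* The largest singular value is at least the cube root of the determinant. Liouville's formula therefore gives

$$\lambda^{(T)}\ge\frac1{3T}\int_0^T(2x_t-2-a)\,dt.$$

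Dropping $-|w|^2$ from (2), we have for $t<T$

$$x_T\le\rho_{T-t}x_t+C+\sigma\int_t^Te^{-a(T-t')}dW_{t'}.$$

Thus $\mathbb P(x_T>u\mid\mathcal F_t)\le\exp[-\beta(u-\rho_{T-t}x_t-C)_+^2/s_{T-t}^2]$. By Lemma 1, the density of $x_t$ is at most $e^{-\beta x^2+C|x|+C}$.

Identity (3) also holds for negative $r$. With (6), it shows that $x_t/u\to\rho_{T-t}$ in probability, conditionally on $x_T>u$. The density bound and (6) also bound the conditional second moment of $x_t/u$, uniformly in $t$ and large $u$. Hence

$$\frac1u\,\mathbb E\Big[\int_0^Tx_t\,dt\ \Big|\ x_T>u\Big]\longrightarrow\frac{1-e^{-aT}}a.\qquad∎$$

The trajectories leading to these extremes become arbitrarily unstable, while the error in predicting the extremes tends to zero.

### 3.3 Bounded deterministic dynamics

**Proposition 3.** Let $\Phi_t$ be a continuous flow on a compact connected metric space, with an invariant probability measure $\mu$ of full support. Let a continuous observable $\varphi$ attain its maximum $u_*$ at a single point $X_*$. Take $\ell=1$, and let the precursor be the bin of $X_0$ in a finite partition. Suppose that $\Phi_{-T}X_*$ is interior to a bin $U$ with $\mu(U)<1$. Then $D$ is strictly **increasing** on some interval $(u_1,u_*)$.

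*Proof.* By compactness, $E_u\subset\{X_0\in U\}$ for $u$ near $u_*$. The ROC curve then has vertices $(0,0)$, $(F_u,1)$ and $(1,1)$, where

$$F_u=\frac{\mu(U)-p(u)}{1-p(u)}.$$

Consequently $D=F_u/\sqrt{1+F_u^2}$. Connectedness and full support make $p(u)$ strictly decreasing, so $F_u$ and $D$ strictly increase. ∎

This applies, for example, to a volume-preserving Anosov flow and a smooth observable with one global maximum, for any grid whose bin boundaries avoid $\Phi_{-T}X_*$. Chaos alone therefore does not imply that higher thresholds are more predictable.

## 4. Summary and discussion

| Factor | Effect at high thresholds | Support |
|---|---|---|
| Threshold, with white noise | $D$ decreases strictly, at an explicit rate | Theorem 1 |
| Lead time | $\kappa$ decreases with $T$ and stays positive | Theorem 1(b) |
| Observable, bin size, knowledge of the past | No effect on $\kappa$ | Theorem 1(b) |
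| Advection and constant forcing | Affect $\ln D$ only at order $u$ | Theorem 1(b) |
| Instability before jet extremes | Diverges while $D\to0$ | Theorem 2 |
| Bounded deterministic dynamics, fixed bins | Trend can reverse near the maximum | Proposition 3 |

The exponent $\kappa$ is the one that a direct Gaussian calculation gives for an Ornstein–Uhlenbeck process. Theorem 1 shows that it survives a nonlinearity that dominates the drift at large amplitudes. It also shows that no information about the eddies can improve it.

In [1] the trend for M4 reversed at the highest simulated thresholds, and undersampling was suggested as the cause. Theorem 1 shows that no such reversal persists as $u\to\infty$ for the exact distributions.

We have not computed $u_0$, and it may lie above the range simulated in [1]. We do not treat finite training sets or the prediction of successive peaks. Nor do we verify the hypotheses of Proposition 3 for the deterministic Lorenz-84 attractor.

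## Appendix A. The stationary density

### Energy inequalities

For $k>0$ put

$$R=(1+|X+ke|^2)^{1/2},\qquad \hat R=(1+|X-ke|^2)^{1/2}.$$

Both equal $|X|+O(1)$. By (A1) and (A2),

$$(X\pm ke)\cdot f=-ax^2\pm k\,e\cdot B(X)+O(|w|^2)+O_k(1+|X|),$$

where the constant in $O(|w|^2)$ does not depend on $k$. We can therefore fix $k$ so large that

$$f\cdot\nabla R\le-aR+C,\qquad f\cdot\nabla\hat R\ge-a\hat R+\Big(2a+\frac{8a}{s^2}\Big)\frac{|w|^2}{\hat R}-C.\tag{11}$$

### Time reversal

Using the adjoint diffusion to bound a stationary density is an established method; see Herzog and Mattingly [10]. Let $\mathcal L^*g=\frac{\sigma^2}2\partial_x^2g-\nabla\cdot(fg)$, so that $\mathcal L^*\pi=0$. For smooth $g>0$ define

$$V_g=\frac{\mathcal L^*g}{g},\qquad \mathcal A_g=\frac{\sigma^2}2\partial_x^2-f\cdot\nabla+\sigma^2(\partial_x\ln g)\,\partial_x.$$

Let $\mathbb E^g_X$ refer to the diffusion $Y$ with generator $\mathcal A_g$ started at $X$, discarding exploded paths. For every path functional $\Psi\ge0$,

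$$\mathbb E\,\Psi\big((X_{t-t'})_{0\le t'\le t}\big)=\int g(X)\,\mathbb E^g_X\Big[\Psi(Y)\,e^{\int_0^tV_g(Y_{t'})dt'}\,\frac{\pi(Y_t)}{g(Y_t)}\Big]dX.\tag{12}$$

To see this, fix a continuous noise path. Then (1) becomes an ordinary differential equation for $X-\sigma We$. By (A1) and Gronwall's inequality, its solutions are global in both time directions. The flow is thus a diffeomorphism, with Jacobian $\exp\int\nabla\cdot f$. Changing variables from $X_0$ to $X_t$ gives (12) for $g=1$. Girsanov's theorem and Itô's formula, localized to balls, give it for general $g$.

Since $V_\pi=0$, the diffusion with generator $\mathcal A_\pi$ is the reversed stationary process.

### Proof of Lemma 1

Direct calculation gives $\mathcal A_g(\tilde g/g)=(\tilde g/g)(V_{\tilde g}-V_g)$. Suppose that $V_{\tilde g}\le V_g$ outside a ball, and that the $\mathcal A_g$-diffusion started at a point $X$ outside it reaches the ball almost surely. Until then $(\tilde g/g)(Y_t)$ is a positive supermartingale. Fatou's lemma gives

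$$(\tilde g/g)(X)\ge\min_{\text{ball}}(\tilde g/g)>0.\tag{13}$$

Take $q=e^{-\beta R^2}$ and $\hat q=e^{-\beta\hat R^2}$. We have

$$V_q=2\beta a(x+k)^2-a+2\beta R\,f\cdot\nabla R-\nabla\cdot f,$$

and the analogous formula for $\hat q$. Since $\nabla\cdot f$ is affine, (11) implies

$$V_q\le CR,\qquad V_{\hat q}\ge-C\hat R,\qquad \mathcal A_{\hat q}\hat R\le-a\hat R-\frac{8a}{s^2}\frac{|w|^2}{\hat R}+C.\tag{14}$$

Also $\mathcal A_q\hat R\le-a\hat R+C$, because the two generators differ by a constant multiple of $\partial_x$.

Put $g_+=qe^{\gamma\hat R}$ and $g_-=\hat qe^{-\gamma\hat R}$. Then

$$V_{g_+}=V_q+\gamma\mathcal A_q\hat R+\tfrac12\sigma^2\gamma^2(\partial_x\hat R)^2,$$

$$V_{g_-}=V_{\hat q}-\gamma\mathcal A_{\hat q}\hat R+\tfrac12\sigma^2\gamma^2(\partial_x\hat R)^2.$$

For a large constant $\gamma$, we get $V_{g_+}<0<V_{g_-}$ outside a ball.

The $\mathcal A_\pi$-diffusion reaches this ball from almost every point, by ergodicity. So (13) and continuity give $\pi\le Cg_+$.

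The $\mathcal A_{g_-}$-diffusion reaches a large ball because $\mathcal A_{g_-}\hat R\le\mathcal A_{\hat q}\hat R\le-a\hat R+C$. So (13) gives $\pi\ge g_-/C$. ∎

### Verification of (A3) for Lorenz-84

By (11), $R$ is a Lyapunov function, so an ergodic stationary law exists.

Write $\omega=1+ib$. Modulo function multiples of $\partial_x$, the bracket $[\partial_x,f]$ is the field $\omega w$ in the $w$-plane. Its bracket with $f$ is the constant field $-\omega G$. The bracket of these last two fields is $\omega^2G$. The two constant fields span the plane when $b,G\ne0$. By Hörmander's theorem [12], every stationary law has a smooth density.

Formula (12) with $g=1$ does not require positivity of $\pi$. Continuity and Fatou's lemma give, for every $X$,

$$\pi(X)\ge\mathbb E^1_X\big[e^{-\int_0^1\nabla\cdot f}\,\pi(Y_1)\big].$$

It therefore suffices to show that $Y_1$ has full support. The solution depends continuously on the noise path, and every continuous path $x(t)$ from the initial value is produced by some noise path. With $\zeta(t)=\int_t^1x$, the reversed equation gives

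$$w_1=e^{1-\omega\zeta(0)}w_0-G\int_0^1e^{1-t-\omega\zeta(t)}dt.$$

Approximate, boundedly and pointwise, a function $\zeta$ equal to $H$ on $[0,1-t_0)$ and to $-H'$ on $(1-t_0,1)$. This can be done with $\zeta(1)=0$ and any prescribed values $x(0)$, $x(1)$. As $H\to\infty$,

$$w_1\to-Ge^{\omega H'}(e^{t_0}-1).$$

Since $b\ne0$, this limit takes every nonzero complex value as $H'\in\mathbb R$ and $t_0\in(0,1)$ vary. Hence $\pi>0$. Distinct ergodic laws are mutually singular, so the stationary law is unique. ∎

## Appendix B. Joint tails

### Proof of Lemma 2

Let $\nu_t=\partial_xR(X_t)\in[-1,1]$. Itô's formula and (11) give

$$|X_t|\le\rho_t|X_0|+C_1+\mathcal M,\qquad \mathcal M=\sigma\int_0^te^{-a(t-t')}\nu_{t'}\,dW_{t'},$$

with $\langle\mathcal M\rangle\le s_t^2/(2\beta)$. Set

$$\theta=\frac{2\beta}{s_t^2}(v-\rho_t|X_0|-C_1)_+,\qquad \frac{d\mathbb Q}{d\mathbb P}=e^{\theta\mathcal M-\theta^2\langle\mathcal M\rangle/2}.\tag{15}$$

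On $\{|X_t|>v\}$ this density is at least $\exp[\beta(v-\rho_t|X_0|-C_1)_+^2/s_t^2]$. This proves (4).

To obtain (5), integrate (4) using Lemma 1. We have $I_t(r,v)\ge r^2$ and $\inf_SI_t\le Cv^2$. Radii above a large multiple of $v$ are therefore negligible, and on the rest the error in Lemma 1 is $O(v)$. ∎

The same argument gives a refinement that we need in Appendix C. For any event $A$,

$$\mathbb P(|X_0|\in S,\ |X_t|>v,\ A)\le e^{-\beta\inf_SI_t(\cdot,v)+Cv}\,\big\|\mathbb Q(A\mid\mathcal F_0)\big\|_\infty.\tag{16}$$

### Proof of Lemma 3

Use (12) with $g=\hat q$ and $t=T$. Restrict the starting point to a ball of fixed radius about $(u+1)e_*$ on which $\varphi>u$.

Put $\hat\theta=2\beta(\rho u-r)/s^2$, and define a target path by

$$\dot\varrho=-a\varrho-\hat\theta\sigma^2e^{-a(T-t)},\qquad\varrho(0)=u.$$

It decreases to $\varrho(T)=r\ge c/2$.

Let $\hat\nu_t=\partial_x\hat R(Y_t)$. Change to a measure $\hat{\mathbb Q}$ under which the Brownian motion driving $Y$ has drift $-\hat\theta\sigma e^{-a(T-t)}\hat\nu_t$. Write $\hat W$ for the resulting $\hat{\mathbb Q}$-Brownian motion.

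We have $\hat\nu^2=1-(1+|w|^2)/\hat R^2$. Whenever $\hat R\ge\varrho$, we also have $\hat\theta\sigma^2/\hat R\le8a/s^2$. By (14), the drift of $\hat R(Y_t)-\varrho(t)$ is then at most $C$. Considering the last time at which this difference was nonpositive, or time zero if there is none, gives

$$\sup_{t\le T}[\hat R(Y_t)-\varrho(t)]\le C+2\sigma\sup_{t\le T}\Big|\int_0^t\hat\nu\,d\hat W\Big|.$$

Put $\hat{\mathcal M}=\sigma\int_0^Te^{-a(T-t)}\hat\nu\,d\hat W$. By Doob's inequality, both the last supremum and $|\hat{\mathcal M}|$ are at most a constant with $\hat{\mathbb Q}$-probability at least $1/2$.

On that event, $|Y_T|\le r+C_0$ and $\sup_t|Y_t|\le u+C$. The density of the original measure relative to $\hat{\mathbb Q}$ is there

$$e^{\hat\theta\hat{\mathcal M}-\hat\theta^2\langle\hat{\mathcal M}\rangle/2}\ge e^{-\beta(\rho u-r)^2/s^2-Cu}.$$

By (14) and Lemma 1, the remaining factors in (12) have product at least $e^{-\beta u^2-Cu}$. Identity (3) finishes the proof. ∎

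## Appendix C. Proof of Lemma 4

We treat both parts together.

- For (a), take $\psi=1$, $S=[0,\infty)$ and $I_*=u^2$.
- For (b), take $S=[0,c+K_1]$ and $I_*=u^2+c^2$.

In both cases

$$p_\psi(u)\ge e^{-\beta I_*-Cu},\qquad \inf_SI_T(\cdot,u)=I_*+O(u).\tag{17}$$

Let $\theta$ and $\mathbb Q$ be as in (15), with $t=T$ and $v=u$. We may assume $\varepsilon<1/2$. We shall fix a large constant $K$ and then let $u\to\infty$. Constants that depend on $K$ are written $C_K$.

**Step 1: integration by parts.** Put $\tau=K/u<T-T'$. On $[T-\tau,T]$ define

$$h_t=\frac{\nu_t}{\sigma\tau},\qquad Z=\int_{T-\tau}^Th_t\,dW_t,\qquad \dot\eta=Df(X_t)\eta+\sigma h_te,\quad\eta_{T-\tau}=0.$$

Thus $\eta_T$ is the derivative of $X_T$ when the noise is shifted by $\int h\,dt$.

The Gaussian integration-by-parts formula [11], applied conditionally on $\mathcal F_{T-\tau}$, states that

$$\mathbb E[\psi\,\nabla g(X_T)\cdot\eta_T]=\mathbb E[\psi\,g(X_T)Z]$$

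for compactly supported $C^1$ functions $g$. It applies because $h$ is bounded and adapted, and the solution map has derivative bounded by $C\exp(C\int|X_t|dt)$. This bound has all moments, since $\sup_{t\le T}|X_t|$ has Gaussian tails by (11) and Lemma 1.

Choose a smooth radial cutoff $\chi\in[0,1]$ with $|\nabla\chi|\le1$. Let it equal $1$ for $|X|\le u+\sqrt u$ and $0$ for $|X|\ge u+2\sqrt u$. By approximation we may take $g=\chi\min\{1,(\varphi-u)_+/\Delta\}$, since $\varphi(X_T)$ has no atom at a positive level.

Write $J=\nabla\varphi(X_T)\cdot\eta_T$ and $\Sigma_\Delta=\{u<\varphi\le u+\Delta\}$. Letting $\Delta\downarrow0$ gives

$$\lim_{\Delta\downarrow0}\frac1\Delta\mathbb E[\psi\chi J;X_T\in\Sigma_\Delta]=\Lambda:=\mathbb E[\psi(\chi Z-\nabla\chi\cdot\eta_T);\varphi(X_T)>u].\tag{18}$$

**Step 2: dynamics on the short window.** Let $\mathcal O$ be the event that $W$ oscillates by at most $u^{3/4}$ on $[T-\tau,T]$. Then

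$$\mathbb P(\mathcal O^c)\le2e^{-u^{5/2}/(8K)}.$$

Suppose that $\mathcal O$ holds and $u\le|X_T|\le u+2\sqrt u$. Use the time $t'=u(t-T+\tau)\in[0,K]$. In the integrated equation for $X/u$, the noise contributes at most $\sigma u^{-1/4}$, and the nonquadratic terms are $O(1/u)$ on bounded sets.

Apply Gronwall's inequality, first backward for $X/u$ and then forward for $\eta$. It shows that $(X/u,\eta)$ is uniformly within $o(1)$ of the solution of

$$\xi'=B(\xi),\quad\xi(K)=X_T/|X_T|,\qquad \bar\eta'=DB(\xi)\bar\eta+\frac{e\cdot\xi}{K}e,\quad\bar\eta(0)=0.$$

In particular $\nu=e\cdot\xi+o(1)$ and $|\eta_T|\le C_K$.

By (A1), $|\xi|=1$ and $(e\cdot\xi)'\le-c_0[1-(e\cdot\xi)^2]$. Differentiating the identity $\xi\cdot B(\xi)=0$ gives $(\xi\cdot\bar\eta)'=(e\cdot\xi)^2/K$. Hence

$$\xi(K)\cdot\bar\eta(K)=\frac1K\int_0^K(e\cdot\xi)^2dt'\in\Big[1-\frac2{c_0K},\,1\Big].$$

At a maximizer $e_*$ we have $\nabla\varphi(e_*)=e_*$. By compactness, $\nabla\varphi(X)-X/|X|\to0$ as $\varphi(X)/|X|\to1$. So for large $u$,

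$$\Big|\frac1\tau\int_{T-\tau}^Te^{-a(T-t)}\nu_t^2dt-1\Big|\le\frac3{c_0K},\qquad |J-1|\le\frac3{c_0K}\ \text{ if }\varphi(X_T)\ge u.\tag{19}$$

We also need a bound on $\mathcal O^c$ that is local in $X_T$. For Borel sets $U\subset\{|X|\le2u\}$ and large $u$,

$$\mathbb E[1+|\eta_T|;\ \mathcal O^c,\ X_T\in U]\le e^{-u^{9/4}}\operatorname{vol}(U).\tag{20}$$

To prove it, use (12) with $g=1$ over a time $\tau$. The density $\pi$ is bounded. The Jacobian factor and $|\eta_T|$ are each at most $C\exp(C\tau\sup|Y|)$. By energy conservation and Gronwall's inequality, $\sup|Y|\le C(u+\sup|\mathcal N|)$, where $\mathcal N$ is a martingale with quadratic variation at most $\sigma^2\tau$. The product of these factors therefore has second moment at most $C_K$. The Cauchy–Schwarz inequality and the Brownian oscillation bound give (20).

**Step 3: the right side of (18).** Under $\mathbb Q$,

$$Z=\frac\theta\tau\int_{T-\tau}^Te^{-a(T-t)}\nu_t^2dt+\tilde Z,$$

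where $\tilde Z$ is a martingale increment with quadratic variation at most $u/(\sigma^2K)$. Thus

$$\mathbb Q(|\tilde Z|>\varepsilon u/2\mid\mathcal F_0)\le2e^{-\varepsilon^2\sigma^2Ku/8}.$$

Since $\theta\le2\beta u/s^2$, we can take $K$ so large that, wherever (19) holds, the first term in $Z$ is within $\varepsilon u/2$ of $\theta$ and $|J-1|\le\varepsilon$.

Inside $\{\varphi(X_T)>u,\ |X_0|\in S\}$ we discard three events:

1. The event $|X_T|>u+\sqrt u$. By (5), its probability is at most $e^{-\beta I_*-c'u^{3/2}}$ for some $c'>0$.
2. The event $\mathcal O^c$.
3. The remaining part of $\{|Z-\theta|>\varepsilon u\}$. By (16), its probability is at most $2e^{-\beta I_*+Cu-\varepsilon^2\sigma^2Ku/8}$.

Here $C$ does not depend on $K$. By (17), we can fix $K$ so that the discarded probability is at most $e^{-u}p_\psi(u)$ for large $u$.

The unbounded factors do not affect this. For $Z$, use $\mathbb P(|Z|>u^2)\le2e^{-\sigma^2Ku^3/2}$ and the Cauchy–Schwarz inequality. For $\nabla\chi\cdot\eta_T$, use $|\eta_T|\le C_K$ on $\mathcal O$ and (20) on $\mathcal O^c$.

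Outside the discarded events we have $\chi=1$, $\nabla\chi=0$ and $|Z-\theta|\le\varepsilon u$. Therefore

$$\big|\Lambda-\mathbb E[\psi\theta;\varphi(X_T)>u]\big|\le(\varepsilon u+o(1))\,p_\psi(u).$$

In case (a), (3), (5) and (17) show that $|X_0|/u\to\rho$ in probability, conditionally on $\varphi(X_T)>u$. So the bounded variable $\theta/u$ tends to $2\beta$.

In case (b), $u-\rho c=su$ gives $\theta\ge2\beta u/s-C$ wherever $\psi>0$.

For large $u$ we conclude that

$$\Lambda\le(2\beta+2\varepsilon)\,u\,p(u)\ \text{ in (a)},\qquad \Lambda\ge(2\beta/s-2\varepsilon)\,u\,p_\psi(u)\ \text{ in (b)}.\tag{21}$$

**Step 4: the left side of (18).** By homogeneity, $\Sigma_\Delta$ meets a ray near radius $r$ in an interval of length at most $\Delta r/u$. Hence

$$\operatorname{vol}(\Sigma_\Delta\cap\{|X|\le2u\})\le Cu^{d-1}\Delta.$$

By (20), the contribution of $\mathcal O^c$ to both $\mathbb E[\psi\chi|J|;X_T\in\Sigma_\Delta]$ and $\mathbb E[\psi\chi;X_T\in\Sigma_\Delta]$ is $\Delta\,o(p_\psi(u))$, uniformly for small $\Delta$. On $\mathcal O$ we have $|J-1|\le\varepsilon$.

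In case (b), use $\chi\le1$. Then (18) bounds the required lower limit from below by

$$\Lambda/(1+\varepsilon)-o(p_\psi(u)).$$

In case (a), Lemma 1 and the same radial estimate give

$$\frac1\Delta\mathbb E[1-\chi;X_T\in\Sigma_\Delta]\le C\sup_{r\ge u+\sqrt u}r^de^{-\beta r^2+Cr}=o(p(u)).$$

So the required upper limit is at most $\Lambda/(1-\varepsilon)+o(p(u))$.

Inserting (21) and decreasing $\varepsilon$ proves both parts. ∎
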